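\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ntr}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\var}{\mathit{var}}
\newcommand{\rhs}{\mathit{rhs}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\lb}[1]{\textsf{#1}}
\newcommand{\sh}[1]{\textit{#1}}
\newcommand{\cv}{\mathord{\downarrow}}
\newcommand{\ccv}{\mathord{\downdownarrows}}
\newcommand{\menu}{\trianglelefteq}

\title{Congruence Formats across the Spectrum of Weak Semantics:\\
From Decomposition of Experiments to Optimal Formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

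\begin{document}
\maketitle

\begin{abstract}
Congruence formats for process semantics with the internal action $\tau$ have been found a few
semantics at a time. Fokkink and van Glabbeek set the goal of covering the linear time--branching
time spectrum of weak semantics. We prove a single congruence theorem in which the format is read
off from the definition of the semantics. It covers the decorated trace semantics, possible and
impossible futures, contrasimilarity, stable bisimilarity, the simulation semantics, and weak, delay,
$\eta$- and branching bisimilarity, together with variants sensitive to stability, divergence
or convergence. We also prove two converses. Within a family of 45 formats, we determine for each of
these semantics exactly which ones are congruence formats. And for the five finitary decorated trace
semantics the format is expressively complete: every finitely specified GSOS operator that respects
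the semantics is equivalent to a finitely specified operator in the format.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bloom, Fokkink and van Glabbeek \cite{BFvG04} showed how a congruence format for a process semantics
can be derived by decomposing the formulas of its modal characterisation. The method was carried
over to semantics with the internal action $\tau$ in three steps: to branching and
$\eta$-bisimilarity in \cite{FvGdW12}, to delay and weak bisimilarity in \cite{FvG17}, and to the
stability-respecting and divergence-preserving variants of branching bisimilarity in \cite{FvGL19}.

A congruence format is a set of syntactic conditions on transition rules which guarantees that the
operators defined by these rules map equivalent arguments to equivalent results. This property is
what allows a component of a system to be replaced by its specification. Van Glabbeek \cite{vGl93}
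classified 155 weak semantics, and the aim stated in \cite{FvG17} is to find formats for all those
among them that have reasonable congruence properties. The three papers mentioned above deal with
bisimilarities only. Each new modality required a new analysis, and divergence had to be handled
outside the decomposition method.

Here we treat the spectrum in one argument. The objects we decompose are \emph{experiments}: finite
or infinite trees of transitions of one process, which another process has to match. A semantics
says which experiments are admitted and how closely they must be matched. An experiment on a term
induces experiments on the arguments of that term, and the format has to ensure that these are
admitted again and that their matches can be put together. Seven \emph{liberties} that a rule may
take, such as copying a running process or testing it for refusals, turn out to govern this. Our
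results are as follows.
\begin{enumerate}
\item Each semantics $\Sem$ in a parametrised class determines a set $L(\Sem)$ of liberties, and
rules that take only these liberties yield a congruence (Thm.~\ref{thm:main}).
\item For the standard semantics, listed in Sect.~\ref{sec:spectrum}, no liberty can be added:
of the 45 meaningful sets of liberties, exactly the subsets of $L(\Sem)$ yield a congruence format
(Thm.~\ref{thm:optimal}).
\item For trace, stable failures, stable readiness, failure trace and ready trace semantics, the
format loses no expressive power. An operator with an arbitrary finite GSOS specification respects
the semantics if and only if it is equivalent to an operator with a finite specification in the
format, and the latter can be computed (Thm.~\ref{thm:complete}).
\item Alternative composition can be added to any language in the format by passing to the rooted
version of the equivalence (Thm.~\ref{thm:rooted}).
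\end{enumerate}

Several instances of Thm.~\ref{thm:main} are known or close to known results. For the four plain
bisimilarities we recover the simply cool formats of Bloom \cite{Blo95} and van Glabbeek
\cite{vGl11}, and for stability-respecting and divergence-preserving branching bisimilarity a GSOS
version of the unrooted format of \cite{FvGL19}. Vaandrager \cite{Vaa91} treated trace and testing
preorders for De Simone rules. Ulidowski \cite{Uli92} and Ulidowski and Phillips \cite{UP02} gave
formats for convergent refusal simulation and convergent delay and branching bisimulation, in which
negative information about an argument is used only when it is stable. Roscoe \cite{Ros15} showed
that operators which promote $\tau$-steps and do not clone running processes can be expressed in CSP,
or in CSP with priority if they have negative premises. Formats for weak readiness and possible
futures appear in \cite{HJL10}. We know of no earlier formats for coupled similarity,
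contrasimilarity or stable bisimilarity, and of no earlier versions of Thms.~\ref{thm:optimal}
and~\ref{thm:complete}.

We also borrow several ideas. Parametrised simulations go back to \cite{vGl93}; related uniform
descriptions of the spectrum are given in \cite{FGPR13,BJ24}. The predicates $\aleph$ and $\Lambda$
are from \cite{FvGdW12}, and counting how often a rule uses a running process is from
\cite{BFvG04}. Our formats do not subsume the rooted formats of \cite{FvGdW12,FvG17,FvGL19}, and
Remark~\ref{rem:scope} says which kinds of weak semantics are left out.

Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:observers} defines the class of semantics.
Sect.~\ref{sec:congruence} contains the formats, the congruence theorem and the counterexamples.
Sect.~\ref{sec:complete} proves expressive completeness. Applications follow in
Sect.~\ref{sec:applications} and conclusions in Sect.~\ref{sec:conclusions}.

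\section{Preliminaries}\label{sec:prelim}

We recall labelled transition systems (Sect.~\ref{sec:lts}), GSOS rules (Sect.~\ref{sec:sos}) and
patience rules (Sect.~\ref{sec:patience}).

\subsection{Labelled transition systems}\label{sec:lts}

A \emph{labelled transition system (LTS)} consists of a set of processes and a set of transitions
$p\tr{\alpha}q$. Here $\alpha,\beta$ range over $A\cup\{\tau\}$, and $a,b,c,e$ over the set $A$ of
visible actions. The reflexive-transitive closure of $\tr{\tau}$ is written $\To$, and
$p\tr{(\alpha)}q$ means that $p\tr{\alpha}q$, or $\alpha=\tau$ and $p=q$. The \emph{menu} $I(p)$ is
the set of labels of the transitions of $p$. A process $p$ is \emph{stable} if $\tau\notin I(p)$. It
\emph{diverges} if it starts an infinite sequence of $\tau$-transitions, and \emph{converges}
otherwise. A \emph{trace} of $p$ is the sequence of visible labels of a finite path from $p$.
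Processes of different LTSs are compared in the disjoint union.

We write $0$ for a process without transitions, $\Omega$ for a process whose only transition is
$\Omega\tr{\tau}\Omega$, $\alpha p$ for a process whose only transition is $\alpha p\tr{\alpha}p$,
and $p+q$ for a new process with the transitions of both $p$ and $q$. Trailing $0$s are omitted.

\subsection{Structural operational semantics}\label{sec:sos}

Terms are built from variables and function symbols of finite arity. The set of variables of $t$ is
$\var(t)$, and $t$ is \emph{univariate} if none of them occurs twice. Substitutions $\rho,\sigma$
map variables to closed terms. A \emph{GSOS rule} \cite{BIM95} has the form
\[
\frac{H}{f(x_1,\ldots,x_n)\tr{\alpha}u}
\]
where $H$ is a set of \emph{positive premises} $x_i\tr{\beta}y$ and \emph{negative premises}
$x_i\ntr{\beta}$. The $x_i$ and the right-hand sides $y$ are distinct variables, and the
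\emph{target} $u$ contains no other variables. The set of right-hand sides is $\rhs(H)$. In this
paper a \emph{transition system specification (TSS)} is a signature with a set of GSOS rules. It is
\emph{finite} if it has finitely many function symbols, rules and premises; this is assumed only in
Sect.~\ref{sec:complete}. A TSS defines an LTS on its closed terms by structural induction. Any LTS
can be added to a TSS, by taking its processes as new constants and its transitions as rules without
premises.

A symmetric relation on closed terms is called a \emph{congruence} if it is preserved by all function
symbols; without symmetry we speak of a \emph{precongruence}. Strong bisimilarity is a congruence for
every TSS \cite{BIM95,Gro93}.

\begin{remark}
The complete specifications in ready simulation format used in \cite{FvG17} generate the same LTS as
their ruloids with a positive conclusion and a source $f(x_1,\ldots,x_n)$, by
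\cite[Prop.~1]{FvG17}. These ruloids are GSOS rules in the above sense, so our formats can be applied
to them.
\end{remark}

\subsection{Patience rules}\label{sec:patience}

Let $\Gamma$ be a set of arguments of function symbols, called the \emph{$\Gamma$-liquid} arguments.
An occurrence of a variable in a term is \emph{$\Gamma$-liquid} if the path from the root of the term
to it passes through $\Gamma$-liquid arguments only. Other arguments and occurrences are
\emph{$\Gamma$-frozen}. The \emph{patience rule} \cite{Blo95} for argument $i$ of $f$ is
\[
\frac{x_i\tr{\tau}y}{f(x_1,\ldots,x_i,\ldots,x_n)\tr{\tau}f(x_1,\ldots,y,\ldots,x_n)}\;.
\]
If all $\Gamma$-liquid arguments have patience rules, then a term inherits the $\tau$-transitions of
any process at a $\Gamma$-liquid position in it. We refer to this as \emph{patience}.

\section{Observers}\label{sec:observers}

We first define the class of semantics, and then list its standard members.

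\subsection{Experiments and matches}

An observer compares two processes by letting the second match experiments on the first. Along the
way it may ask other observers, or itself, to compare the states that have been reached. Such a
request is called a probe.

\begin{definition}\label{def:observer}
A \emph{semantics} is a nonempty family $\Sem=(O_j)_{j\in J}$ of observers. An \emph{observer} $O$
consists of
\begin{itemize}
\item a \emph{shape}, which is \sh{end}, \sh{path} or \sh{tree};
\item a set of \emph{flags} from $\omega,F,R,\eta,d,b,\Delta,\Delta^+,\cv,\ccv$, where $F$ and $R$
exclude each other, $b$ requires $\eta$ and $d$, and $\ccv$ requires $\cv$;
\item three sets $\mathit{now}$, $\mathit{later}$, $\mathit{stable}\subseteq\{j^+,j^-\mid j\in J\}$
of \emph{probes}, where $\mathit{stable}$ is empty unless $F$ or $R$ is present.
\end{itemize}
We write e.g.\ $\eta\in O$ if $O$ has flag $\eta$. A semantics is \emph{lazy} if
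$\mathit{later}\cup\mathit{stable}\neq\emptyset$ for one of its observers.
\end{definition}

\begin{definition}\label{def:experiment}
An \emph{experiment} on a process $p$ is a rooted tree in which each node $v$ is labelled by a process
$p_v$, the root by $p$, and each edge $v\tr{\alpha}w$ satisfies $p_v\tr{\alpha}p_w$. It is an
\emph{$O$-experiment} if it is finite unless $\omega\in O$, and is a path unless $O$ has shape
\sh{tree}. If $O$ has shape \sh{end}, only a node without children is \emph{marked}. For the other
two shapes all nodes are marked.
\end{definition}

For a family $X=(X_j)_{j\in J}$ of relations on processes and a set $\Pi$ of probes, $p\,X_\Pi\,q$
means that $p\,X_j\,q$ for all $j^+\in\Pi$ and $q\,X_j\,p$ for all $j^-\in\Pi$. Given $O$, the symbol
$\menu$ denotes $\subseteq$ if $F\in O$ and $=$ if $R\in O$. A process is \emph{excused} if
$\cv\in O$ and it diverges.

\begin{definition}\label{def:match}
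A \emph{match} of an $O$-experiment w.r.t.\ $X$ is a relation $M$ between its nodes and processes such
that $v\,M\,q$ implies
\begin{itemize}
\item[(N)] if $v$ is marked, then $p_v\,X_{\mathit{now}}\,q$;
\end{itemize}
and, if $q$ is not excused, also the following.
\begin{itemize}
\item[(T)] For each edge $v\tr{\alpha}w$ there is a sequence $q\To q^-\tr{(\alpha)}q^+\To q'$ with
$w\,M\,q'$. For visible $\alpha$, flag $\eta$ demands $v\,M\,q^-$, flag $d$ demands $q'=q^+$, and flag
$\ccv$ waives $w\,M\,q'$ if $q^+$ diverges. For $\alpha=\tau$, flag $b$ demands $v\,M\,q^-$ and
$q'=q^+$.
\item[(M)] If $O$ has flag $F$ or $R$, $v$ is marked and $p_v$ is stable, then $q\To q'$ for some
$q'$ with $v\,M\,q'$, $I(q')\menu I(p_v)$ and $p_v\,X_{\mathit{stable}}\,q'$.
\item[(L)] If $v$ is marked, then $q\To q'$ for some $q'$ with $p_v\,X_{\mathit{later}}\,q'$.
\item[(D)] For each infinite branch $v=v_0\tr{\tau}v_1\tr{\tau}\cdots$, flag $\Delta$ demands that $q$
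diverges, and flag $\Delta^+$ demands that $q\To\tr{\tau}q'$ and $v_k\,M\,q'$ for some $q'$ and $k$.
\end{itemize}
A process $q$ \emph{matches} the experiment if some match relates the root to $q$.
\end{definition}

\begin{definition}\label{def:preorder}
Given $\Sem$, let $(\sqsubseteq_j)_{j\in J}$ be the largest family $X$ such that $p\,X_j\,q$ implies
that $q$ matches every $O_j$-experiment on $p$ w.r.t.\ $X$. We write $p\equiv q$ if
$p\sqsubseteq_j q$ and $q\sqsubseteq_j p$ for all $j\in J$.
\end{definition}

The largest family exists because Def.~\ref{def:match} is monotone in $X$. For the familiar semantics
$\equiv$ is the familiar equivalence. Its transitivity plays no role in Sect.~\ref{sec:congruence}.

Call a relation on processes an \emph{$O$-simulation} w.r.t.\ $X$ if it satisfies
Def.~\ref{def:match} when each process is regarded as a marked node, labelled by itself, with its
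transitions as edges.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item If an $O$-simulation relates $p$ to $q$, then $q$ matches every $O$-experiment on $p$. The
converse holds if $O$ has shape \sh{tree} and flag $\omega$.
\item If $O$ has no probes, adding flag $d$ does not change which processes match an experiment.
\item Let $p\sqsubseteq_j q$, and suppose that $\cv\notin O_j$ or that $q$ cannot reach a divergent
process. Then each trace of $p$ is a trace of $q$.
\item The relations $\sqsubseteq_j$ are reflexive and invariant under strong bisimilarity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $O$-simulation $B$ gives the match $\{(v,q)\mid p_v\,B\,q\}$. A match $M$ of the full unfolding
of $p$ gives the $O$-simulation $\{(p_v,q)\mid v\,M\,q\}$.
(2) Replace $M$ by $\{(v,q)\mid q\To q'\text{ and }v\,M\,q'\text{ for some }q'\}$.
(3) Apply (T) along a finite path.
(4) The identity is an $O$-simulation w.r.t.\ the family of identities. Experiments and matches can
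be transported along a strong bisimulation, which preserves menus and divergence. So the closure of
$(\sqsubseteq_j)_{j\in J}$ under strong bisimilarity has the property in Def.~\ref{def:preorder}.
\end{proof}

\subsection{The spectrum}\label{sec:spectrum}

Each row of Table~\ref{tab:spectrum} describes an observer. The corresponding semantics consists of
this observer and those it probes, directly or indirectly. The last column is explained in
Sect.~\ref{sec:formats}.

\begin{table}[t]
\centering\small
\begin{tabular}{rlllll}
\hline
 & semantics & shape & flags & probes & liberties $L(\Sem)$\\
\hline
1 & trace & \sh{end} & $d$ & & \lb{pause, freeze}\\
2 & stable failures & \sh{end} & $d,F$ & & \lb{pause, freeze, refuse}\\
3 & stable readiness & \sh{end} & $d,R$ & & \lb{pause, freeze, refuse, ready}\\
4 & failure trace & \sh{path} & $d,F$ & & \lb{pause, freeze, refuse, resume}\\
5 & ready trace & \sh{path} & $d,R$ & & \lb{pause, freeze, poll}\\
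6 & impossible futures & \sh{end} & & \textit{now}: trace$^-$ & \lb{pause}\\
7 & possible futures & \sh{end} & & \textit{now}: trace$^\pm$ & \lb{pause}\\
8 & contrasimilarity & \sh{end} & & \textit{later}: self$^-$ & none\\
9 & stable bisimilarity & \sh{path} & $R$ & \textit{stable}: self$^\pm$ & \lb{poll}\\
\hline
10 & similarity & \sh{tree} & $\omega,d$ & & \lb{copy, pause, freeze}\\
11 & $\eta$-similarity & \sh{tree} & $\omega,\eta,d$ & & \lb{copy, keep, pause, freeze}\\
12 & coupled similarity & \sh{tree} & $\omega$ & \textit{later}: self$^-$ & \lb{copy}\\
13 & $\eta$-coupled similarity & \sh{tree} & $\omega,\eta$ & \textit{later}: self$^-$ & \lb{copy, keep}\\
14 & $(n{+}1)$-nested sim. & \sh{tree} & $\omega$ & \textit{now}: $n$-nested$^-$ & \lb{copy, pause}\\
15 & weak bisimilarity & \sh{tree} & $\omega$ & \textit{now}: self$^-$ & \lb{copy, pause}\\
16 & delay bisimilarity & \sh{tree} & $\omega,d$ & \textit{now}: self$^-$ & \lb{copy, pause, freeze}\\
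17 & $\eta$-bisimilarity & \sh{tree} & $\omega,\eta$ & \textit{now}: self$^-$ & \lb{copy, keep, pause}\\
18 & branching bisim. & \sh{tree} & $\omega,\eta,d,b$ & \textit{now}: self$^-$ & \lb{copy, keep, pause, freeze}\\
\hline
\end{tabular}
\caption{Weak semantics and their formats. Here \lb{poll} abbreviates \lb{refuse, ready, resume}, and
1-nested similarity is row~10.}\label{tab:spectrum}
\end{table}

Rows 1--5 are the inclusions of decorated traces. To make this precise, let an \emph{observation} be a
finite word of actions $a\in A$ and sets $Y\subseteq A$, without two adjacent sets. In row~1 no sets
are allowed, and in rows 2 and~3 only the last letter may be a set. Every process has the empty
observation. A process $p$ has $a\,o$ if $p\To\tr{a}p'$ for some $p'$ that has $o$. It has $Y o$ if
$p\To p'$ for some $p'$ with $I(p')\menu Y$ that has $o$. Let $\Obs(p)$ be the set of observations
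of~$p$. Then
\begin{equation}\label{eq:obs}
p\sqsubseteq q\quad\text{iff}\quad\Obs(p)\subseteq\Obs(q).
\end{equation}
Indeed, an observation of $p$ is witnessed by a finite path, and a process that matches this path has
the observation. Conversely, the visible labels and the menus of the marked stable nodes of a finite
path form an observation, and a process with this observation matches the path.

Rows 6--8 say that if $p$ reaches $p'$ by some trace, then $q$ reaches by that trace a $q'$ with at
most the traces of $p'$, with exactly the traces of $p'$, or with $q'\sqsubseteq p'$, respectively
\cite{vGl93,VM01}. (Rows 6 and~7 also ask that $p$ and $q$ have the same traces, which does not affect
the equivalence.) Row~9 asks for a $q'$ that is stable and equivalent to $p'$ whenever $p'$ is stable,
as one sees by cutting a path at its stable nodes. By Lem.~\ref{lem:basic}(1), rows 10--18 are the
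usual coinductive definitions; for row~12 see \cite{PS94}. Row~18 is the semi-branching formulation of
branching bisimilarity \cite{GW96,Bas96}.

The \emph{standard semantics} are those of Table~\ref{tab:spectrum} and the following variants.
\begin{itemize}
\item[(V1)] In rows 1--5, add the flags $\{\omega\}$, $\{\omega,\Delta\}$ or $\{\omega,\Delta,\cv\}$.
For row~2 the last two choices give the CFFD semantics \cite{VT95} and the failures-divergences model
of CSP with infinite traces \cite{Ros93}.
\item[(V2)] In rows 10--18, add $\{R\}$, $\{R,\Delta\}$ or $\{R,\Delta^+\}$ to all observers. In rows
10 and~11 one may also add $\{R,\Delta,\cv\}$. Row~10 then yields the weak forms of ready similarity.
Rows 15--18 yield the stability-respecting, weakly divergence-preserving and divergence-preserving
bisimilarities; for the formulation of $\Delta^+$ see \cite{GLT09}.
\item[(V3)] In rows 15--18, take two observers with the shape and flags of that row. Give $O_1$ the
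extra flag $R$ and $\mathit{now}=\{2^-\}$, and $O_2$ the extra flags $R,\Delta,\cv$ and
$\mathit{now}=\{1^-\}$. Then $\sqsubseteq_1$ is the convergent bisimulation preorder: $q$ simulates the
transitions of $p$, and if $p$ converges, then $q$ converges and $p$ simulates the transitions of $q$.
In rows 15 and~17 one may add $\ccv$ to $O_2$, which makes convergence depend on the action, as in
\cite{Wal90}.
\end{itemize}

\begin{remark}\label{rem:scope}
Def.~\ref{def:observer} admits many further combinations, and Thm.~\ref{thm:main} applies to all of
them. Its ingredients are taken from \cite{vGl93}, but we do not claim to reproduce all 155 semantics
listed there. It cannot express logics with negation and only finite conjunctions. Nor does it allow
deadlock, livelock or stability to be observed apart from refusals, or divergence apart from infinite
traces. Observations of the latter kinds already cause trouble for restriction and hiding. For
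instance, $a(b+c)$ and $ab+ac$ have the same completed traces, but not after $c$ is blocked. And
$\sum_n a^n$ and $a^\omega+\sum_n a^n$ have the same finite traces and no divergences, but only the
second diverges when $a$ is hidden.
\end{remark}

\section{Weak semantics as congruences}\label{sec:congruence}

We define the formats (Sect.~\ref{sec:formats}) and show that their restrictions carry over from rules
to terms (Sect.~\ref{sec:preservation}). This allows experiments to be decomposed
(Sect.~\ref{sec:decomposition}), from which the congruence theorem follows (Sect.~\ref{sec:main}).
Sect.~\ref{sec:counter} shows that none of the restrictions can be lifted.

\subsection{Congruence formats}\label{sec:formats}

We use two sets $\aleph\subseteq\Lambda$ of arguments. Processes in $\aleph$-liquid arguments can
execute now, and processes in $\Lambda$-liquid arguments may have executed before.

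Consider a rule with target $u$. An argument $x_i$ is \emph{polled} if $x_i\ntr{\tau}$ is a premise.
A positive premise $x_i\tr{\beta}y$ is a \emph{query} if $x_i$ is polled and $y\notin\var(u)$;
otherwise it is a \emph{move} of $x_i$. Writing $\#(z,u)$ for the number of occurrences of $z$ in $u$,
the \emph{weight} of $x_i$ is
\[
\#(x_i,u)\;+\sum_{\text{moves }x_i\tr{\beta}y}\max\{1,\#(y,u)\}\;.
\]
It counts the ways in which the rule continues with the process $x_i$.

\begin{definition}\label{def:format}
Let $L$ be a subset of the \emph{liberties} \lb{copy}, \lb{keep}, \lb{pause}, \lb{freeze},
\lb{refuse}, \lb{ready} and \lb{resume}. A TSS is in \emph{$L$-format} if, for some
$\aleph\subseteq\Lambda$, it contains the patience rules for all $\aleph$-liquid arguments, and each of
its other rules satisfies:
\begin{enumerate}
\item Only $\aleph$-liquid arguments have premises, and positive premises have visible labels.
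\item An argument that is not polled has at most one premise, which is positive.
\item $\Lambda$-liquid arguments and right-hand sides of premises occur only $\Lambda$-liquid in the
target.
\end{enumerate}
Moreover, each of the following restrictions is imposed on these other rules, \emph{unless the liberty
named in front of it is in $L$}.
\begin{center}
\begin{tabular}{lp{11.5cm}}
\lb{copy} & Each $\Lambda$-liquid argument has weight at most $1$.\\
\lb{keep} & An argument that has a move and is not polled does not occur in the target.\\
\lb{pause} & $\Lambda=\aleph$.\\
\lb{freeze} & Right-hand sides of premises occur only $\aleph$-liquid in the target.\\
\lb{refuse} & No argument is polled.\\
\lb{ready} & There are no queries, and each function symbol with a rule that has a negative premise
also has a rule with label $\tau$ and no premises.\\
\lb{resume} & Each polled argument has weight $0$.
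\end{tabular}
\end{center}
\end{definition}

Enlarging $L$ enlarges the format. Adding an LTS to a TSS preserves each format. By condition~2 and the
definition of a query, every rule has finitely many moves.

\begin{definition}\label{def:liberties}
The set $L(\Sem)$ of liberties of a semantics $\Sem$ contains
\begin{itemize}
\item \lb{copy} iff all observers have shape \sh{tree}, and \lb{keep} iff moreover all have flag $\eta$;
\item \lb{pause} iff $\Sem$ is not lazy, and \lb{freeze} iff moreover all observers have flag $d$ and
none has $\ccv$;
\item \lb{refuse} iff each observer has flag $F$ or $R$, and \lb{resume} iff moreover none has shape
\sh{end};
\item \lb{ready} iff all observers have flag $R$.
\end{itemize}
\end{definition}

This gives the last column of Table~\ref{tab:spectrum}. The variants (V1) have the liberties of their
row, while (V2) and (V3) gain \lb{refuse}, \lb{ready} and \lb{resume}.

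\subsection{Preservation of syntactic restrictions}\label{sec:preservation}

Fix a TSS in $L$-format. A variable of a univariate term is called liquid or frozen if its occurrence is.

\begin{lemma}\label{lem:menu}
Let $t$ be univariate and $\rho(t)$ stable. Then $\rho(x)$ is stable for each $\aleph$-liquid variable
$x$ of $t$. If $I(\sigma(x))=I(\rho(x))$ for all these $x$, then $I(\sigma(t))=I(\rho(t))$. If
$\lb{ready}\notin L$, the same holds with $\subseteq$ in place of both equalities.
\end{lemma}

\begin{proof}
By induction on $t$; the case of a variable is trivial. Let $t=f(t_1,\ldots,t_n)$. By patience,
$\rho(t_i)$ is stable for each $\aleph$-liquid argument $i$, so the induction hypothesis applies to these
$t_i$. Whether a rule for $f$ is applicable depends only on the menus of its $\aleph$-liquid arguments.
This gives the claim for equality. As $\rho(t)$ is stable, $f$ has no rule with label $\tau$ and no
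premises. So if $\lb{ready}\notin L$, the rules for $f$ have no negative premises, and their
applicability is monotone in these menus.
\end{proof}

The next lemma plays the role of the ruloids in \cite{BFvG04}. It describes a transition of a term by a
set $S$ of polled variables, a set $H$ of moves, and a target $u$. Weights are computed from $H$ and $u$
as for rules, with each element of $H$ counting as a move.

\begin{lemma}\label{lem:ruloid}
Let $t$ be univariate and $\rho(t)\tr{\alpha}p'$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\alpha=\tau$, some $\aleph$-liquid variable $x$ of $t$ has a transition
$\rho(x)\tr{\tau}p''$, and $p'=\rho[x\mapsto p''](t)$.
\item[(b)] There are a set $S$ of $\aleph$-liquid variables of $t$, a finite set $H$ of premises
$x\tr{a}y$ with $x$ $\aleph$-liquid in $t$, $a\in A$ and the $y$ distinct and fresh, a term $u$ over
$\var(t)\cup\rhs(H)$, and an extension of $\rho$ to $\rhs(H)$, with the following properties. The
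substitution $\rho$ satisfies $H$, $\rho(x)$ is stable for $x\in S$, and $p'=\rho(u)$. Furthermore:
\begin{enumerate}
\item[(i)] $\sigma(t)\tr{\alpha}\sigma(u)$ for each $\sigma$ that satisfies $H$ and has
$I(\sigma(x))\subseteq I(\rho(x))$ for all $x\in S$, with equality if $\lb{ready}\in L$.
\item[(ii)] Each $x\notin S$ has at most one move. If it has one and $\lb{keep}\notin L$, then
$x\notin\var(u)$.
\item[(iii)] The $\Lambda$-liquid variables of $t$ and the variables in $\rhs(H)$ occur only
$\Lambda$-liquid in $u$. If $\lb{freeze}\notin L$, the latter occur only $\aleph$-liquid in $u$.
\item[(iv)] If $\lb{refuse}\notin L$, then $S=\emptyset$.
\item[(v)] If $\lb{copy}\notin L$, each $\Lambda$-liquid variable of $t$ has weight at most $1$. If
also $\lb{resume}\notin L$, each $x\in S$ has weight $0$.
\end{enumerate}
\end{itemize}
\end{lemma}

\begin{proof}
By induction on $t$. If $t=x$, then (a) holds for $\alpha=\tau$, and otherwise (b) holds with
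$S=\emptyset$, $H=\{x\tr{\alpha}y\}$ and $u=y$. Let $t=f(t_1,\ldots,t_n)$, and let $r$ be the rule that
yields the transition.

If $r$ is the patience rule for argument $i$, apply the induction hypothesis to the transition of
$\rho(t_i)$. Case (a) for $t_i$ gives (a) for $t$. Case (b) with $(S,H,u_i)$ gives (b) with
$(S,H,f(t_1,\ldots,u_i,\ldots,t_n))$, because argument $i$ is $\aleph$-liquid and $\Lambda$-liquid.

Otherwise each move $x_i\tr{a}y$ of $r$ is instantiated by a visible transition of $\rho(t_i)$. The
induction hypothesis describes it by a triple $(S_y,H_y,u_y)$, and we choose the sets $\rhs(H_y)$ disjoint
and fresh. Let $H$ be the union of the $H_y$. Let $S$ consist of all elements of the $S_y$ and all
$\aleph$-liquid variables of the $t_i$ with $x_i$ polled. Let $u$ be the target of $r$ with $t_i$
substituted for $x_i$ and $u_y$ for $y$. By condition~1 of Def.~\ref{def:format}, the variables in $S$ and
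the left-hand sides in $H$ are $\aleph$-liquid in $t$. By Lem.~\ref{lem:menu}, $\rho(x)$ is stable for
$x\in S$.

(i) The moves of $r$ hold for the $\sigma(t_i)$ by induction. Its other premises concern polled arguments.
They hold by Lem.~\ref{lem:menu}, since they are all negative if $\lb{ready}\notin L$.

(ii) Let $x\notin S$ have a move, and let $t_i$ be the unique argument containing $x$. Then $x_i$ is not
polled, as $x$ is $\aleph$-liquid in $t_i$. So $x_i$ has exactly one move $x_i\tr{a}y$, and $x\notin S_y$.
By induction $x$ has just one move. If $\lb{keep}\notin L$, then $x_i$ does not occur in the target of $r$
and $x$ does not occur in $u_y$.

(iii) and (iv) follow from the corresponding restrictions on $r$ and on the triples, because a liquid
occurrence in a term substituted at a liquid position is liquid.

(v) Let $x$ be $\Lambda$-liquid in $t$ and occur in $t_i$. Then $x_i$ has weight at most $1$ in $r$. If
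this weight is $0$, so is that of $x$. If it stems from an occurrence of $x_i$ in the target, $x$ has
weight $1$. If it stems from a move $x_i\tr{a}y$, the weight of $x$ is at most its weight in $(H_y,u_y)$,
which is at most $1$. Finally let $x\in S$ and $\lb{resume}\notin L$. Either $x_i$ is polled, and we are
in the first case, or $x\in S_y$ in the third case, and $x$ has weight $0$ in $(H_y,u_y)$.
\end{proof}

\subsection{Decomposition of experiments}\label{sec:decomposition}

From now on let $L=L(\Sem)$. Let $O$ be an observer of $\Sem$, $t$ a univariate term, and $E$ an
$O$-experiment on $\rho(t)$. Proceeding from the root downwards, we write the label of each node $v$ of
$E$ as $\rho_v(t_v)$ with $t_v$ univariate. A variable of $t_v$ is \emph{running} at $v$ if it is
$\Lambda$-liquid, and \emph{waiting} otherwise. At the same time we build a forest of experiments. Each of
its trees has an \emph{origin} $x\in\var(t)$ and is an experiment on $\rho(x)$. We maintain the following
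data.
\begin{itemize}
\item For $z$ running at $v$, a node $n(v,z)$ of the forest, with label $\rho_v(z)$.
\item For $z$ waiting at $v$, a $\Lambda$-frozen variable $o(v,z)$ of $t$, with
$\rho_v(z)=\rho(o(v,z))$.
\end{itemize}
At the root $v$ of $E$ take $t_v=t$ and $\rho_v=\rho$. For each running $x$ let $n(v,x)$ be the root of a
new tree with origin $x$, and for each waiting $x$ let $o(v,x)=x$. For an edge $v\tr{\alpha}w$, apply
Lem.~\ref{lem:ruloid} to $\rho_v(t_v)\tr{\alpha}p_w$.

In case (a), with variable $x$, we call the edge \emph{patient}. Put $t_w=t_v$ and
$\rho_w=\rho_v[x\mapsto p'']$, and let $n(w,x)$ be a new $\tau$-child of $n(v,x)$. All other data are
unchanged.

In case (b), with $(S,H,u)$, we call the edge \emph{proper}. For each $x\tr{a}y$ in $H$, give $n(v,x)$ a
new $a$-child $n_y$ with label $\rho_v(y)$. Obtain $t_w$ from $u$ by replacing the occurrences of variables
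by distinct variables. Write $\bar z$ for the variable that $z\in\var(t_w)$ replaces, and put
$\rho_w(z)=\rho_v(\bar z)$.
\begin{itemize}
\item If $\bar z\in\rhs(H)$, put $n(w,z)=n_{\bar z}$. If $\bar z$ is running at $v$, put
$n(w,z)=n(v,\bar z)$. In both cases $z$ is running at $w$, by (iii).
\item If $\bar z$ is waiting at $v$ and $z$ is waiting at $w$, put $o(w,z)=o(v,\bar z)$.
\item If $\bar z$ is waiting at $v$ and $z$ is running at $w$, let $n(w,z)$ be the root of a new tree with
origin $o(v,\bar z)$.
\end{itemize}
So each copy of an argument gets its own experiment at the moment it is started.

\begin{proposition}\label{prop:forest}
Each tree of the forest is an $O$-experiment. The node $n(v,z)$ is marked if $v$ is marked, and also if
$z\in S$ for a proper edge leaving $v$.
\end{proposition}

\begin{proof}
Each edge of $E$ creates finitely many nodes, so the trees are finite if $E$ is. This settles shape
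\sh{tree}. For the other shapes $E$ is a path and $\lb{copy}\notin L$. We claim that when the construction
arrives at $v$, the nodes $n(v,z)$ are distinct and have no children yet. By (v), each of these nodes has
one of two fates on the next edge. Either it gets no child and is passed on to at most one variable. Or it
gets one child, which is passed on to at most one variable, and is not passed on itself. This proves the
claim by induction. A node that is not passed on never gets another child, so all trees are paths.

It remains to consider marking for shape \sh{end}. If $v$ is marked, it is the last node of $E$, so $n(v,z)$
has no children. If $z\in S$, then $z$ has weight $0$ by (v), because $\lb{resume}\notin L$. So $n(v,z)$
gets no child and is not passed on.
\end{proof}

\subsection{The congruence theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Sem$ be a semantics and $P$ a TSS in $L(\Sem)$-format. Then $\equiv$ is a congruence for $P$. If
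$\Sem$ is not lazy, each $\sqsubseteq_j$ is a precongruence for $P$.
\end{theorem}

\begin{proof}
Let $C_j$ consist of the pairs $(\rho(t),\sigma(t))$ such that $t$ is univariate,
$\rho(x)\sqsubseteq_j\sigma(x)$ for all $x\in\var(t)$, and, if $\Sem$ is lazy, $\rho(x)\equiv\sigma(x)$ for
all $\Lambda$-frozen $x\in\var(t)$. We show that the family $C=(C_j)_{j\in J}$ has the property in
Def.~\ref{def:preorder}. Then $C_j\subseteq{\sqsubseteq_j}$, and both claims follow by taking
$t=f(x_1,\ldots,x_n)$.

Take such a pair, let $O=O_j$, and decompose an $O$-experiment $E$ on $\rho(t)$ as above. By
Prop.~\ref{prop:forest}, each tree with origin $x$ has a match w.r.t.\ $\sqsubseteq$ that relates its root
to $\sigma(x)$. Let $M$ be the union of these matches. Say that a substitution $\sigma'$ \emph{fits} a node
$v$ of $E$ if
\[
n(v,z)\;M\;\sigma'(z)\ \text{ for all running }z,\qquad
\sigma'(z)=\sigma(o(v,z))\ \text{ for all waiting }z.
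\]
Let $M^*$ consist of the pairs $(v,\sigma'(t_v))$ where $\sigma'$ fits $v$. It relates the root of $E$ to
$\sigma(t)$. We show that it is a match w.r.t.\ $C$. So let $\sigma'$ fit $v$, and put $q=\sigma'(t_v)$.

\medskip\noindent\textbf{Clause (N).}
Let $v$ be marked. We have $\rho_v(z)\sqsubseteq_{\mathit{now}}\sigma'(z)$ for all $z\in\var(t_v)$. For
running $z$ this is (N) for the marked node $n(v,z)$. For waiting $z$ it is (N) for the one-node experiment
on $\rho(o(v,z))$. If $\Sem$ is lazy, then moreover $\rho_v(z)\equiv\sigma'(z)$ for waiting $z$, because
$o(v,z)$ is $\Lambda$-frozen in $t$. Hence $p_v\,C_{\mathit{now}}\,q$.

\medskip
For the other clauses assume that $q$ is not excused. By patience, neither is $\sigma'(z)$ for any
$\aleph$-liquid $z$. The same holds for everything reachable from these processes by $\tau$-transitions. So
all clauses for $M$ that we use below are in force.

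\medskip\noindent\textbf{Clause (T).}
Consider an edge $v\tr{\alpha}w$. If it is patient, with variable $x$, apply (T) to $\sigma'(x)$ and the edge
$n(v,x)\tr{\tau}n(w,x)$. By patience the resulting sequence lifts to $q$, and so do the demands of flag $b$.

Let the edge be proper, with $(S,H,u)$. If $x\in S$, then $O$ has flag $F$ or $R$ by (iv), and $n(v,x)$ is
marked and has a stable label. So (M) gives $\sigma'(x)\To s_x$ with $n(v,x)\,M\,s_x$ and
$I(s_x)\subseteq I(\rho_v(x))$. If $\lb{ready}\in L$, then $R\in O$ and these menus are equal. For
$x\in\var(t_v)\setminus S$ put $s_x=\sigma'(x)$. For each $x\tr{a}y$ in $H$, (T) gives
\[
s_x\To q_y^-\tr{a}q_y^+\To q_y'
\]
with $n_y\,M\,q_y'$, unless this is waived. If $x\in S$, then $s_x$ is stable, so $q_y^-=s_x$. If
$x\notin S$, it has at most one move. Hence we can define $\sigma^-(x)=q_y^-$ and $\sigma^-(y)=q_y^+$ for
each $x\tr{a}y$ in $H$, and $\sigma^-(x)=s_x$ for each $x$ without moves. Patience and (i) yield
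\[
q\To\sigma^-(t_v)\tr{\alpha}\sigma^-(u).
\]
We have $n(v,x)\,M\,\sigma^-(x)$ for each running $x$, except possibly when $\eta\notin O$ and $x\notin S$
has a move. In that case $\lb{keep}\notin L$, so $x\notin\var(u)$ by (ii). In particular, $\sigma^-$ fits
$v$ if $\eta\in O$.

Suppose $n_y\,M\,q_y'$ is waived for some $y\in\var(u)$. Then $\ccv\in O$, so $\lb{freeze}\notin L$, and
$\sigma^-(u)$ diverges by (iii). Since $q$ is not excused, $\alpha$ is visible, and the waiver applies to
the edge $v\tr{\alpha}w$ as well.

Otherwise let $\sigma^+$ be $\sigma^-$ with $\sigma^+(y)=q_y'$ for $y\in\rhs(H)\cap\var(u)$. If $d\in O$,
then $\sigma^+(u)=\sigma^-(u)$. If $d\notin O$, then $\lb{freeze}\notin L$, so $\sigma^-(u)\To\sigma^+(u)$
by (iii) and patience. The substitution $z\mapsto\sigma^+(\bar z)$ fits $w$; for a variable that starts a
new tree with origin $x$, this is because $M$ relates the root to $\sigma(x)$. Hence
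$w\,M^*\,\sigma^+(u)$. The demands of $\eta$ and $d$ are met whatever $\alpha$ is, and therefore so are those
of $b$. Note that a proper edge is matched by at least one transition.

\medskip\noindent\textbf{Clause (M).}
Let $O$ have flag $F$ or $R$, and let $v$ be marked and $p_v$ stable. For each $\aleph$-liquid $z$, the node
$n(v,z)$ is marked and has a stable label. Let $\sigma''(z)$ be the process that (M) provides for it, and let
$\sigma''$ agree with $\sigma'$ elsewhere. Then $q\To\sigma''(t_v)$ and $\sigma''$ fits $v$. By
Lem.~\ref{lem:menu}, $I(\sigma''(t_v))\menu I(p_v)$, because $F\in O$ implies $\lb{ready}\notin L$. If
$\mathit{stable}\neq\emptyset$, then $\Sem$ is lazy, so $\Lambda=\aleph$. Then
$\rho_v(z)\sqsubseteq_{\mathit{stable}}\sigma''(z)$ for all running $z$, and $\rho_v(z)\equiv\sigma''(z)$ for
all waiting $z$. Hence $p_v\,C_{\mathit{stable}}\,\sigma''(t_v)$.

\medskip\noindent\textbf{Clause (L).}
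If $\mathit{later}=\emptyset$, take $q'=q$. Otherwise again $\Lambda=\aleph$. For marked $v$, apply (L) to
the marked nodes $n(v,z)$ and combine the results by patience, as in the previous case.

\medskip\noindent\textbf{Clause (D).}
Let $v=v_0\tr{\tau}v_1\tr{\tau}\cdots$ be an infinite branch of $E$. Clause (T) for $M^*$ can be applied
repeatedly along it. If all edges from some $v_m$ on are patient, then one variable $z$ of $t_{v_m}$ takes
infinitely many of these steps. It is $\aleph$-liquid, and the nodes $n(v_k,z)$ for $k\geq m$ run through an
infinite $\tau$-branch.

Let $\Delta\in O$. If infinitely many edges are proper, repeating (T) shows that $q$ diverges. Otherwise take
$m$ and $z$ as above. By (T), $q\To\sigma''(t_{v_m})$ for some $\sigma''$ that fits $v_m$. By (D) for $M$,
$\sigma''(z)$ diverges. So $q$ diverges.

Let $\Delta^+\in O$. If some edge is proper, apply (T) up to and including that edge. Otherwise take $z$ as
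above, with $m=0$. By (D) for $M$, $\sigma'(z)\To\tr{\tau}r_z$ with $n(v_k,z)\,M\,r_z$ for some $k$. For each
other $\aleph$-liquid $z'$, the node $n(v_k,z')$ is reached from $n(v,z')$ by $\tau$-edges, so (T) gives
$\sigma'(z')\To r_{z'}$ with $n(v_k,z')\,M\,r_{z'}$. By patience these sequences combine to
$q\To\tr{\tau}q'$ with $v_k\,M^*\,q'$.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

The liberty \lb{keep} has no effect without \lb{copy}, nor \lb{freeze} without \lb{pause}, nor \lb{ready} or
\lb{resume} without \lb{refuse}. Call $L$ \emph{closed} if it contains the prerequisite of each of its
members. There are $3\cdot3\cdot5=45$ closed sets, and each $L(\Sem)$ is one of them.

\begin{theorem}\label{thm:optimal}
Let $A$ contain three distinct actions $a,b,c$. Let $\Sem$ be a standard semantics and $L$ a closed set of
liberties. Then $\equiv$ is a congruence for all TSSs in $L$-format if and only if $L\subseteq L(\Sem)$.
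\end{theorem}

\begin{proof}
One direction is Thm.~\ref{thm:main}. If $L\not\subseteq L(\Sem)$, then some liberty in
$L\setminus L(\Sem)$ has its prerequisite, if any, in $L(\Sem)$. For each liberty we list the rows, including
their variants, in which this can happen. We give processes $p\equiv q$, added as constants, and an operator
$f$ that uses only this liberty and its prerequisite, with $f(p)\not\equiv f(q)$. All arguments are
$\aleph$-liquid and have patience rules. The only exception is the argument of the prefix operator, with rule
$a.x\tr{a}x$, which is $\Lambda$-liquid and $\aleph$-frozen. Where we distinguish $f(p)$ from $f(q)$ by a
trace, Lem.~\ref{lem:basic}(3) applies. Let $B$ be the identity relation together with $(p,q)$ and $(q,p)$.

\medskip\noindent\lb{copy} (rows 1--9).
Let $\|$ be interleaving and take the rule $\frac{x\tr{a}y}{f(x)\tr{a}y\|y}$. Except in row~7, let $p=am$
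with $m=\tau b+\tau c$, and $q=ab+ac$. A path of either process is matched by the path of the other that makes
the same choice. A path ending in $m$ is matched by one ending in $b$, and $b$ is below $m$ for traces and for
contrasimilarity. So $p\equiv q$. But only $f(p)$ has the trace $abc$. In row~7 take
\[
p=a(ba+ca)+a(ba+b+ca+c),\qquad q=a(ba+ca+c)+a(ba+b+ca).
\]
These have the same possible futures. After $abc$, $f(p)$ can be in $0\|0$, whereas $f(q)$ can always still
perform $a$.

\medskip\noindent\lb{keep} (rows 10, 12, 14--16).
Take $\frac{x\tr{a}y}{f(x)\tr{a}x}$, $p=a+b+\tau a$ and $q=b+\tau a$. Then $B$ is an $O$-simulation w.r.t.\ $B$
for each $O$ without $\eta$, so $p\equiv q$. Only $f(p)$ has the trace $ab$.

\medskip\noindent\lb{pause} (rows 8, 9, 12, 13).
Take $f(x)\tr{a}a.x$, $m=\tau b+\tau c$, $p=\tau a+\tau b+\tau c$ and $q=\tau a+\tau m$. For these observers
$B\cup\{(m,p),(b,m)\}$ is an $O$-simulation w.r.t.\ itself, so $p\equiv q$. If $f(p)$ matched the path
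$f(q)\tr{\tau}f(m)\tr{a}a.m$, the last node would be related to $a.r$ for some $r\in\{p,a,b,c\}$. Both $a.m$
and $a.r$ are stable. So (M) in row~9, and two applications of (L) in the other rows, would give
$a.m\equiv a.r$. But no such $r$ has the same traces as $m$.

\medskip\noindent\lb{freeze} (rows 6, 7, 14, 15, 17).
Take $\frac{x\tr{a}y}{f(x)\tr{a}a.y}$, $m=\tau+b$, $p=am+a$ and $q=am$. Then $B$ is an $O$-simulation
w.r.t.\ $B$ for each $O$ without $d$, so $p\equiv q$, using Lem.~\ref{lem:basic}(2) for the observers without
probes. If $f(q)$ matched $f(p)\tr{a}a.0$, the last node would be related to $a.m$. By (N), each trace of $a.m$
would be a trace of $a.0$, which fails for $ab$.

\medskip\noindent\lb{refuse} (row 1, rows 6--8, and rows 10--18 without their variants).
Take $f(x)\tr{\tau}0$ and $\frac{x\ntr{\tau}\quad x\ntr{a}}{f(x)\tr{b}0}$. In row~1 let $p=a+\tau$ and $q=a$,
which have the same traces and no infinite paths. In the other rows let $p=0$ and $q=\Omega$, for which $B$ is
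an $O$-simulation w.r.t.\ $B$. Only $f(p)$ has the trace $b$.

\medskip\noindent\lb{ready} (rows 2, 4).
Take $\frac{x\ntr{\tau}\quad x\tr{a}y\quad x\tr{b}z}{f(x)\tr{c}0}$, $q=\tau a+\tau b$ and $p=q+\tau(a+b)$. These
have the same failure traces and no infinite paths. Only $f(p)$ has the trace $c$.

\medskip\noindent\lb{resume} (rows 2, 3).
Take $\frac{x\tr{a}y}{f(x)\tr{a}h(y)}$, $h(x)\tr{\tau}0$ and $\frac{x\ntr{\tau}\quad x\ntr{b}}{h(x)\tr{b}x}$.
The processes $p=a(b+c)+acc$ and $q=a(b+cc)+ac$ have the same ready pairs and no infinite paths. Only $f(p)$ has
the trace $abcc$.
\end{proof}

\section{Expressive completeness}\label{sec:complete}

Thm.~\ref{thm:optimal} compares our formats only with each other. Many TSSs outside all of them still yield a
congruence, for instance because their offending rules are redundant. We now show that for the decorated trace
semantics such TSSs define no further operators, whatever use they make of negative premises, $\tau$-premises
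and copying.

In this section $\Sem$ is one of rows 1--5, without additional flags, and $A$ is finite and contains distinct
actions $a$ and $b$. An $n$-ary function symbol $f$ of a TSS \emph{respects} $\Sem$ if $f(\vec p)\equiv f(\vec q)$
whenever $p_i\equiv q_i$ for all $i$, where the $p_i$ and $q_i$ are processes of an arbitrary LTS added to the
TSS.

\begin{theorem}\label{thm:complete}
From a finite TSS and an $n$-ary function symbol $f$ in it, one can compute a finite TSS in $L(\Sem)$-format with
an $n$-ary function symbol $g$, such that $f$ respects $\Sem$ if and only if $f(\vec p)\equiv g(\vec p)$ for all
processes $p_1,\ldots,p_n$.
\end{theorem}

The ``if'' part follows from Thm.~\ref{thm:main}. For the other part we show that $f$ is determined by its values
on finite processes (Sect.~\ref{sec:continuity}), and that an operator in the format can search for finite
processes below its arguments (Sect.~\ref{sec:machine}). By (\ref{eq:obs}) we can reason with observations
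throughout.

\subsection{Finite approximations}\label{sec:continuity}

A process $q$ \emph{realises} an experiment if there is a map $h$ from its nodes to processes that sends the root
to $q$ and edges to transitions with the same label, such that $I(h(v))=I(p_v)$ for all nodes $v$.

\begin{lemma}\label{lem:local}
Let $f$ belong to a finite TSS and let $o\in\Obs(f(\vec p))$. There are finite experiments $T_i$ on $p_i$, not
necessarily paths, such that $o\in\Obs(f(\vec q))$ whenever each $q_i$ realises $T_i$.
\end{lemma}

\begin{proof}
By induction on $t$, the menu of $\rho(t)$ depends only on the menus of the $\rho(x)$. Hence, again by induction
on $t$, each transition $\rho(t)\tr{\alpha}p'$ has the following description (cf.\ \cite{BIM95}). There are a
finite set $H$ of premises $x\tr{\beta}y$ with $x\in\var(t)$ and fresh distinct $y$, a term $u$, and an extension
of $\rho$ satisfying $H$ with $p'=\rho(u)$, such that $\sigma(t)\tr{\alpha}\sigma(u)$ for each $\sigma$ that
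satisfies $H$ and gives the variables of $t$ the same menus as $\rho$. The equality of menus takes care of all
negative premises in the derivation.

Apply this along a finite path of $f(\vec p)$ that witnesses $o$. Start with a one-node tree for each $x_i$, and for
each premise $x\tr{\beta}y$ that is used, add a node for $y$ as a $\beta$-child of the node for $x$. If the $q_i$
realise the resulting trees, then $f(\vec q)$ has a path with the same labels and the same menus.
\end{proof}

A \emph{stump} is a process $s$ with $I(s)=\{\tau\}$ that is a finite tree in which some leaves may have been
replaced by $\Omega$. The set $\Obs(s)$ is finite and can be computed from $s$.

\begin{proposition}\label{prop:continuity}
If $f$ belongs to a finite TSS and respects $\Sem$, then
\[
\Obs(f(\vec p))=\bigcup\{\Obs(f(\vec s))\mid s_i\text{ is a stump and }\Obs(s_i)\subseteq\Obs(p_i)\text{ for all }i\}.
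\]
\end{proposition}

\begin{proof}
($\supseteq$) Put $s_i'=s_i+\tau p_i$. Then $\Obs(s_i')=\Obs(s_i)\cup\Obs(p_i)=\Obs(p_i)$. Since
$I(s_i')=I(s_i)$, the process $s_i'$ realises every experiment on $s_i$. By Lem.~\ref{lem:local}, and because $f$
respects $\Sem$, we get $\Obs(f(\vec s))\subseteq\Obs(f(\vec{s}\,'))=\Obs(f(\vec p))$.

($\subseteq$) Let $o\in\Obs(f(\vec p))$. As $p_i\equiv\tau p_i$, also $o\in\Obs(f(\tau p_1,\ldots,\tau p_n))$. Take
experiments $T_i$ on $\tau p_i$ as in Lem.~\ref{lem:local}. Turn $T_i$ into a process $s_i$ by regarding its edges as
transitions and adding $v\tr{\alpha}\Omega$ for each node $v$ and each $\alpha\in I(p_v)$. Then $s_i$ is a stump that
realises $T_i$, so $o\in\Obs(f(\vec s))$. Since $\Omega$ is unstable and has no visible actions, each observation of
$s_i$ is witnessed by a path that stops, at the latest, on reaching $\Omega$. The process $\tau p_i$ has a path with
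the same labels, and with the same menus at all positions before $\Omega$. So
$\Obs(s_i)\subseteq\Obs(\tau p_i)=\Obs(p_i)$.
\end{proof}

\subsection{Construction of the operator}\label{sec:machine}

We define $g$ so that $\Obs(g(\vec p))$ is the union in Prop.~\ref{prop:continuity}, which completes the proof of
Thm.~\ref{thm:complete}. The operator runs a nondeterministic counter machine \cite{Min67} by means of
$\tau$-steps; the use of machine encodings for expressiveness results goes back to \cite{Sim85}.

Counter values are built from $\mathit{zero}$ and $\mathit{succ}$, with rules $\mathit{zero}\tr{b}\mathit{zero}$ and
$\mathit{succ}(k)\tr{a}k$. The argument of $\mathit{succ}$ is $\Lambda$-liquid and $\aleph$-frozen. For each control
state $\ell$ there is a function symbol $m_\ell(\vec x,z,\vec k)$. Its arguments $\vec x$ are $\Lambda$-frozen. The
register $z$ and the counters $\vec k$ are $\aleph$-liquid and have patience rules. The arguments of $g$ are
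$\Lambda$-frozen, and its only rule is $g(\vec x)\tr{\tau}m_{\ell_0}(\vec x,0,\mathit{zero},\ldots,\mathit{zero})$.
Instructions are rules of the following forms, in which unchanged arguments are suppressed.
\[
\begin{array}{ll}
\text{step, increment:} & m_\ell\tr{\alpha}m_{\ell'}\qquad\quad m_\ell(k)\tr{\tau}m_{\ell'}(\mathit{succ}(k))\\[2mm]
\text{decrement, zero test:} & \dfrac{k\tr{a}k'}{m_\ell(k)\tr{\tau}m_{\ell'}(k')}\qquad
\dfrac{k\tr{b}k'}{m_\ell(k)\tr{\tau}m_{\ell'}(k')}\\[5mm]
\text{load, clear:} & m_\ell(z)\tr{\tau}m_{\ell'}(x_i)\qquad\quad m_\ell(z)\tr{\tau}m_{\ell'}(0)\\[2mm]
\text{check $e$, check $Y$:} & \dfrac{z\tr{e}z'}{m_\ell(z)\tr{\tau}m_{\ell'}(z')}\qquad
\dfrac{\{z\ntr{\beta}\mid\beta\notin Y\}\cup Q}{m_\ell(z)\tr{\tau}m_{\ell'}(u)}
\end{array}
\]
The last instruction, with $Y\subseteq A$, is absent in row~1. In rows 2 and~4, $Q=\emptyset$, and in rows 3 and~5,
$Q=\{z\tr{e}y_e\mid e\in Y\}$. In rows 2 and~3, $u=0$, and in rows 4 and~5, $u=z$. The machine executes the following
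program.
\begin{enumerate}
\item Guess stumps $s_1,\ldots,s_n$.
\item For each $i$ and each $o\in\Obs(s_i)$, load $x_i$ and check the letters of $o$ in order. Then clear the register
and set $r:=f(\vec s)$.
\item Compute $Z=I(r)$ and go to a control state $\mathit{out}_Z$, whose only instructions are the steps
$m_{\mathit{out}_Z}\tr{\alpha}m_{\mathit{next}_\alpha}$ for $\alpha\in Z$. From $\mathit{next}_\alpha$, guess an $r'$ with
$r\tr{\alpha}r'$, set $r:=r'$, and repeat phase~3.
\end{enumerate}
Here stumps, observations and the term $r$ are coded in the counters. As the given TSS is finite, $r$ has a finite and
computable set of transitions. So the program can be compiled effectively into finitely many control states, counters and
instructions, with all steps other than those from the $\mathit{out}_Z$ labelled $\tau$. Finally, add a step
$m_\ell\tr{\tau}m_\ell$ for every control state other than the $\mathit{out}_Z$.

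This TSS is in $L(\Sem)$-format. Only $\Lambda$-frozen arguments are copied, and $\mathit{succ}$ needs \lb{pause}, which
all five rows have. Checking a set needs \lb{refuse}. It needs \lb{resume} only in rows 4 and~5. It needs \lb{ready} only
in rows 3 and~5, because the control state has a $\tau$-step without premises.

In phases 1 and~2, $g(\vec p)$ performs no visible action and is never stable. By patience in $z$, the checks for $o$ can
be passed if and only if $o\in\Obs(p_i)$. So phase~3 can be reached with $\vec s$ if and only if
$\Obs(s_i)\subseteq\Obs(p_i)$ for all $i$; this always holds for $s_i=\tau\Omega$. In phase~3 the register and the counters
are stable, so the machine has menu $I(r)$ in state $\mathit{out}_{I(r)}$ and is unstable in all intermediate states. Hence
from the start of phase~3 it has exactly the observations of $f(\vec s)$. So $\Obs(g(\vec p))$ is the union in
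Prop.~\ref{prop:continuity}. \qed

\section{Applications}\label{sec:applications}

To apply Thm.~\ref{thm:main} to a language, one determines which liberties its rules take and consults
Table~\ref{tab:spectrum}.

\subsection{Operators without liberties}

Prefixing, internal and external choice, the parallel compositions of CCS and CSP, hiding, renaming, restriction and
interrupt are in $\emptyset$-format with their usual rules. So is the sequential composition $x;y$ of CSP, with a
$\Lambda$-frozen second argument. Unlimited copying of processes that have not started is allowed too, as in
\[
\mathit{loop}(x)\tr{\tau}x;\mathit{loop}(x)\qquad\qquad\mathit{serve}(x)\tr{a}x\,\|\,\mathit{serve}(x).
\]
Hence every semantics of Def.~\ref{def:observer} is a congruence for the language with all these operators.

\subsection{Priority and deadlock testing}

Given an order on $A$, consider a priority operator $\Theta$, and an operator $x\triangleright x'$ that starts $x'$ when $x$
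deadlocks. Both have a patience rule for $x$, and $x'$ is $\Lambda$-frozen.
\[
\frac{x\tr{a}y\quad x\ntr{\tau}\quad\{x\ntr{b}\mid b>a\}}{\Theta(x)\tr{a}\Theta(y)}\qquad
\frac{x\tr{a}y}{x\triangleright x'\tr{a}y\triangleright x'}\qquad
\frac{\{x\ntr{\alpha}\mid\alpha\in A\cup\{\tau\}\}}{x\triangleright x'\tr{\tau}x'}
\]
Priority takes \lb{refuse}, \lb{ready} and \lb{resume}. So it respects ready traces, stable bisimilarity, and all variants
(V2) and (V3). Deadlock testing does not take \lb{resume}, so it respects stable readiness as well. It does take \lb{ready},
although it has no queries, because it lacks a $\tau$-rule without premises. And indeed it does not respect stable failures.
The processes $p=\tau+\tau(a+c)$ and $q=p+\tau a$ have the same stable failures, but of $p\triangleright b$ and
$q\triangleright b$ only the latter can initially refuse $\{b,c\}$.

\subsection{Alternative composition}

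The operator $+$, with rules $\frac{x_i\tr{\alpha}y}{x_1+x_2\tr{\alpha}y}$, lies outside the formats, and most weak semantics
are not congruences for it. We use the familiar device of a fresh action $\star\notin A$ (see e.g.\ \cite{vGl05}) to define
their rooted versions. For processes $p,q$ over $A$, write $p\cong q$ if $p+\star\equiv q+\star$.

\begin{theorem}\label{thm:rooted}
Let $\Sem$ be a semantics for which $\equiv$ is transitive, and $P$ a TSS in $L(\Sem)$-format. Then $p\cong q$ if and only if
$p+r\equiv q+r$ for all processes $r$ over $A\cup\{\star\}$. Moreover, $\cong$ is a congruence for $P$ extended with $+$ as a
new operator.
\end{theorem}

The proof is in Appendix~\ref{app:rooted}. Taking $r=0$ shows that $\cong$ is included in $\equiv$.

\section{Conclusions}\label{sec:conclusions}

One decomposition of experiments yields congruence formats for linear time and branching time weak semantics alike. Infinite
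experiments are decomposed in the same way as finite ones, so that divergence and convergence, which escape an induction on
modal formulas, need only a few lines each. The formats for the standard semantics differ in just seven liberties, and
Thm.~\ref{thm:optimal} settles for each of them which liberties it tolerates. For the five finitary decorated trace
semantics, the format describes exactly the finitely specified GSOS operators that respect the semantics, up to equivalence.

For the other standard semantics we have proved optimality only among the 45 formats. It would be particularly interesting to
extend Thm.~\ref{thm:complete} to the failures-divergences model, where an unsuccessful check cannot be hidden in a
$\tau$-loop. Furthermore, Thm.~\ref{thm:rooted} does not cover operators such as the binary Kleene star, which test an
argument without being patient in it. Combining the present formats with the delay resistance of \cite{FvG17} may accommodate
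them.

\appendix

\section{Rooted semantics}\label{app:rooted}

We prove Thm.~\ref{thm:rooted}. In its first claim, ``if'' follows by taking $r=\star$.

For ``only if'', fix $p,q,r$. Call $p+\star$ and $q+\star$ the \emph{initial} processes; they have no incoming transitions.
Let $U$ be the set of processes reachable from them. No other process in $U$ can perform $\star$. Let $\theta$ map $p+\star$
to $p+r$ and $q+\star$ to $q+r$, and fix the rest of $U$. It preserves all transitions not labelled $\star$, and hence
divergence. Let $X_j$ be the identity together with the pairs $(\theta(s),\theta(s'))$ for $s,s'\in U$ with
$s\sqsubseteq_j s'$. It suffices to show that $X$ has the property in Def.~\ref{def:preorder}. This is clear for identical
pairs.

Let $s\sqsubseteq_j s'$ and let $E$ be an $O_j$-experiment on $\theta(s)$. If $s$ is initial, call an edge from the root of $E$
\emph{foreign} if it is not a transition of the summand $p$ or $q$ of $s$. It is then a transition of $r$. Replace each foreign
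edge, together with the subtree below it, by a $\star$-edge to a leaf labelled $0$, and label the root by $s$. This gives an
$O_j$-experiment $E'$ on $s$. The nodes kept from $E$ are marked in $E'$ iff they are marked in $E$. Take a match $M$ of $E'$
that relates the root to $s'$; we may assume that it only involves processes in $U$. Let $M'$ relate each kept node $v$ to
$\theta(z)$ whenever $v\,M\,z$, and each removed node to its own label.

The clauses hold for the removed nodes, because $X$ contains the identity. Let $v$ be kept and $v\,M\,z$. Clause (N) carries
over along $\theta$. Suppose $\theta(z)$ is not excused; then neither is $z$. Clause (L) carries over too, as do (T) and (D) for
edges and branches that are kept. If $v$ has a foreign edge, then $z\To\tr{\star}$ by (T), so $z$ is initial. Hence $\theta(z)$
has all transitions of $r$ and matches the foreign edge by the very same transition. This satisfies (T), and also (D) for
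branches starting with that edge.

For (M), let $v$ be marked with a stable label in $E$. Its label in $E'$ is then stable too, so (M) for $M$ provides some $z'$.
We only need to compare the menu of $\theta(z')$ with that of $v$ in $E$. If $z'$ is initial, then $\star\in I(z')$, so the label
of $v$ in $E'$ is initial as well, and $\theta$ replaces $\star$ by $I(r)$ in both menus. If only the label of $v$ is initial,
then $\menu$ is $\subseteq$, and the inclusion persists because $\star\notin I(z')$. If neither is initial, nothing changes. So
$M'$ is a match, and the first claim is proved.

Now let $p_i\cong q_i$. By the first claim and Lem.~\ref{lem:basic}(4),
\[
p_1+p_2+\star\;\equiv\;q_1+p_2+\star\;\equiv\;q_1+q_2+\star,
\]
so $+$ preserves $\cong$. Let $f$ be an $n$-ary function symbol of $P$. Extend $P$ with $0$ and the LTSs of the $p_i+\star$ and
$q_i+\star$, and with two operators. The unary operator $\partial$ has an $\aleph$-liquid argument and the rules
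$\frac{x\tr{\alpha}y}{\partial(x)\tr{\alpha}\partial(y)}$ for $\alpha\neq\star$. The $n$-ary operator $f^\star$ has the same liquid
arguments as $f$, and the corresponding patience rules. For each other rule $\frac{H}{f(\vec x)\tr{\alpha}u}$ of $P$ it has the rule
$\frac{H}{f^\star(\vec x)\tr{\alpha}\partial(u)}$, and in addition it has
\[
\frac{\{x_i\tr{\star}y_i\mid\text{argument $i$ is $\aleph$-liquid}\}}{f^\star(\vec x)\tr{\star}0}\;.
\]
The extended TSS is in $L(\Sem)$-format. The process $f^\star(p_1+\star,\ldots,p_n+\star)$ can perform $\star$ initially. It cannot
do so later: a patience step removes $\star$ from an $\aleph$-liquid argument, and every step inherited from another rule of $P$
introduces $\partial$. As the rules of $P$ do not mention $\star$, its other transitions mirror those of $f(\vec p)$. So it is
strongly bisimilar to $f(\vec p)+\star$, and likewise for $\vec q$. By Thm.~\ref{thm:main} and Lem.~\ref{lem:basic}(4),
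$f(\vec p)\cong f(\vec q)$. \qed

\end{document}
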